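\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,parskip}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
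\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vchi}{\bm{\chi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{An Exact Formulation with Optimal Relaxation Gap for\\ Wasserstein Chance Constraints with Right-Hand Side Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixed-integer programming formulations of distributionally robust joint chance constraints with right-hand side uncertainty over a Wasserstein ball. Their strength is governed by the ratio $\Gamma=\epsilon\Delta/\theta$, where $\epsilon$ is the risk tolerance, $\theta$ is the radius, and $\Delta$ is the largest excess of a sample over its nominal quantile. The formulation of Ho-Nguyen, K{\i}l{\i}n\c{c}-Karzan, K\"u\c{c}\"ukyavuz and Lee has a worst-case relaxation gap that is linear in $\Gamma$, even with all of their valid inequalities. We give a stronger exact formulation with the same binary variables and $O(N)$ additional continuous variables and constraints, where $N$ is the sample size. Its relaxation is exact for $\Gamma\le1$, and for $\Gamma>1$ its gap is at most
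\[
\alpha(\Gamma)=\tfrac12\Bigl(1+\sqrt{\Gamma-1+1/\Gamma}\Bigr).
\]
This value is optimal for every $\Gamma>1$ and every $\epsilon$: the convex hull of the chance constraint has the same worst-case gap. For covering problems, one linear program yields an $\alpha(\Gamma)$-approximation, and any smaller factor is NP-hard to achieve. We also obtain optimal bounds on the additive gap and on the loss in radius.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the distributionally robust chance-constrained program
\begin{align}
\min_{\vx}\quad & \vc^\top\vx\notag\\
\text{s.t.}\quad & \sup_{\bbP\in\mathcal F_N(\theta)}\bbP[\vxi\notin\cS(\vx)]\le\epsilon,\tag{DR-CCP}\label{eq:drccp}\\
& \vx\in\cX.\notag
\end{align}
Here $\cX\subseteq\R^L$, $\epsilon\in(0,1)$, and $\mathcal F_N(\theta)$ is the 1-Wasserstein ball of radius $\theta>0$ around the empirical distribution of samples $\vxi_1,\dots,\vxi_N$. The safety set $\cS(\vx)$ is defined by $P$ linear inequalities with random right-hand sides.

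Chen, Kuhn and Wiesemann~\cite{CKW24} and Xie~\cite{Xie21} showed that \eqref{eq:drccp} can be written as a big-$M$ mixed-integer program (MIP). Ho-Nguyen, K{\i}l{\i}n\c{c}-Karzan, K\"u\c{c}\"ukyavuz and Lee~\cite{HKKL22} removed one of its two big-$M$ families and most of its constraints. They also supplied two classes of valid inequalities, which come from mixing sets~\cite{GP01,LAN10} and from robust 0-1 programming~\cite{Ata06}. Their formulation is our starting point. Later exact methods include an extension to left-hand side uncertainty~\cite{HKKL23}, the variable fixing of Jiang and Xie~\cite{JX25a}, and the strengthened quantile cuts and rank inequalities of Yang, Jiang and Lyu~\cite{YJL26} for a contextual model.

A second line of work constructs feasible solutions from convex programs. It includes the conditional value-at-risk (CVaR) approximation and its refinements~\cite{CKW23,JX25b,WJS26,ZXYM24}. Chen, Kuhn and Wiesemann~\cite{CKW23} show that the standard approximations can be arbitrarily poor. The closest earlier guarantees are due to Xie and Ahmed~\cite{XA20}. They rule out constant-factor approximations for chance-constrained covering problems and prove NP-hardness under Wasserstein ambiguity. By scaling the solution of a convex relaxation, they also obtain bicriteria guarantees in which the risk tolerance may be exceeded.

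The experiments in~\cite{HKKL22} indicate that relaxations are nearly exact for large radii and that the problem becomes hard as the radius shrinks. To our knowledge, no earlier work determines how strong a relaxation can be at a given radius.

\subsection{Contributions}

We answer this question. Let $\Delta$ be the largest normalized excess of a sample over the nominal quantile of its constraint, and define
\begin{equation}\label{eq:alpha}
\Gamma:=\frac{\epsilon\Delta}{\theta},\qquad
\alpha(\Gamma):=\begin{cases}1,&\Gamma\le1,\\[2pt] \frac12\bigl(1+\sqrt{\Gamma-1+1/\Gamma}\bigr),&\Gamma>1.\end{cases}
\end{equation}
The \emph{gap} of a relaxation is the smallest factor by which the safety margins of its solutions, measured from the nominal quantiles, must be multiplied to satisfy the chance constraint. For covering problems it bounds the ratio of the optimal value to the relaxation value.

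We first show that the formulation of~\cite{HKKL22}, with all mixing and path inequalities, has a gap larger than $\max\{1,(1+\Gamma)/2\}$ in the worst case (Proposition~\ref{prop:old}). We then strengthen their main result~\cite[Theorem~3]{HKKL22} by giving an exact formulation with a smaller relaxation (Theorem~\ref{thm:exact}). Its gap is at most $\alpha(\Gamma)\le(1+\sqrt\Gamma)/2$ for $\Gamma\ge1$, whatever the number of samples and constraints (Theorem~\ref{thm:gap}). For $\Gamma=1$, $10$ and $100$, the worst-case gap falls from at least $1.33$, $5.76$ and $50.7$ to about $1$, $2.01$ and $5.48$.

We next show that $\alpha(\Gamma)$ cannot be improved. No convex relaxation of the chance constraint, of any size, has a smaller worst-case gap (Theorem~\ref{thm:hull}). Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has a smaller approximation ratio on covering problems (Theorem~\ref{thm:hard}). Thus $\alpha(\Gamma)$ is the exact approximability threshold of these problems, with no violation of the risk tolerance or the radius. The same theorems give optimal bounds for the additive gap and for the radius at which a relaxed solution is feasible. These two bounds are useful when $\cX$ does not permit scaling.

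\subsection{Outline}

Section~\ref{sec:problem} fixes notation and recalls the formulation of~\cite{HKKL22}. Section~\ref{sec:formulation} identifies its weakness and presents the new formulation. Section~\ref{sec:gap} bounds the gap of the new relaxation, and Section~\ref{sec:lower} proves the matching lower bounds.

\section{Problem formulation}\label{sec:problem}

Let $[n]:=\{1,\dots,n\}$ and $u^+:=\max\{u,0\}$. The safety set is
\[
\cS(\vx)=\{\vxi:\ \vb_p^\top\vxi+d_p-\va_p^\top\vx>0,\ p\in[P]\},\qquad \vb_p\ne\mathbf0 .
\]
Since $\theta>0$, weak inequalities give the same feasible region; see~\cite[Section~2]{HKKL22}. Let $\|\cdot\|_*$ be the dual of the norm that defines the Wasserstein distance. Put
\[
\kappa:=\epsilon N,\qquad k:=\lfloor\kappa\rfloor,\qquad \delta:=\theta/\epsilon .
\]
As in~\cite{HKKL22}, let $q_p$ be the $(k+1)$-th largest of the numbers $-\vb_p^\top\vxi_i$, $i\in[N]$, and set
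\[
h_{ip}:=\frac{-\vb_p^\top\vxi_i-q_p}{\|\vb_p\|_*},\qquad
y_p(\vx):=\frac{d_p-q_p-\va_p^\top\vx}{\|\vb_p\|_*},\qquad
[N]_p:=\{i\in[N]:h_{ip}>0\}.
\]
We refer to the indices $p$ as \emph{rows}, to the indices $i$ as \emph{scenarios}, and to $\vy(\vx)$ as the vector of \emph{margins}. In each row, at least $k+1$ scenarios have $h_{ip}\ge0$. Finally, let
\[
\Delta:=\max_{i,p}h_{ip}\ge0,\qquad T:=\delta+\Delta,\qquad\text{so that }\Gamma=\Delta/\delta .
\]

For $\vy\in\R^P$ define
\[
D_i(\vy):=\min_{p\in[P]}(y_p-h_{ip})^+,\qquad
\Phi(\vy):=\min\Bigl\{\frac1\kappa\sum_{i\in[N]}\omega_iD_i(\vy):\ \bm\omega\in[0,1]^N,\ \sum_{i\in[N]}\omega_i=\kappa\Bigr\}.
\]
Then $D_i(\vy(\vx))$ is the distance from $\vxi_i$ to the complement of $\cS(\vx)$, and $\Phi$ is the average of the $\kappa$ smallest distances. By~\cite[Theorem~2]{CKW24} and~\cite[Corollary~1]{Xie21}, a vector $\vx$ satisfies the chance constraint of \eqref{eq:drccp} if and only if
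\begin{equation}\label{eq:Y}
\vy(\vx)\in\cY:=\{\vy\in\R^P:\ \Phi(\vy)\ge\delta\}.
\end{equation}
The function $\Phi$ is nondecreasing in each coordinate. Dividing $\vy$, $h$ and $\delta$ by a common constant does not change $\Gamma$, so we may assume $\delta=1$ whenever convenient.

A \emph{covering instance} has $\cX=\R^L_+$ and safety constraints $A\vx\ge\vxi$, where $A$, $\vc$ and the samples are nonnegative. In our examples we use the $\ell_1$ norm, $k\ge1$, and each coordinate of $\vxi$ is nonzero in at most one sample unless stated otherwise. In that case $q_p=0$, $h_{ip}=\xi_{ip}$ and $\vy(\vx)=A\vx$.

In this notation, the formulation of~\cite[Theorem~3]{HKKL22} minimizes $\vc^\top\vx$ over $\vx\in\cX$, $\vz\in\{0,1\}^N$, $t\ge0$ and $\vr\ge\mathbf0$, subject to
\begin{subequations}\label{eq:old}
\begin{align}
&\kappa t\ge\kappa\delta+\sum_{i\in[N]}r_i,\qquad \sum_{i\in[N]}z_i\le k,\label{eq:budget}\\
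&M(1-z_i)\ge t-r_i, && i\in[N],\label{eq:bigM}\\
&y_p(\vx)\ge t, && p\in[P],\label{eq:floor}\\
&y_p(\vx)-t+r_i\ge h_{ip}(1-z_i), && i\in[N]_p,\ p\in[P].\label{eq:oldrow}
\end{align}
\end{subequations}
There $\cX$ is compact and $M$ bounds all the values $|y_p(\vx)-h_{ip}|$ on $\cX$. For scenarios $j_1,\dots,j_m\in[N]_p$ in nonincreasing order of $h_{ip}$, and with $h_{j_{m+1}p}:=0$, the mixing and path inequalities of~\cite{HKKL22} are, respectively,
\begin{equation}\label{eq:cuts}
y_p\ge\sum_{l\in[m]}(h_{j_lp}-h_{j_{l+1}p})(1-z_{j_l}),\qquad
y_p-t+\sum_{l\in[m]}r_{j_l}\ge\sum_{l\in[m]}(h_{j_lp}-h_{j_{l+1}p})(1-z_{j_l}).
\end{equation}

\section{Improved formulation from the number of violated scenarios}\label{sec:formulation}

\subsection{The gap of the existing formulation}

Every relaxed solution of \eqref{eq:old} has $\vy\ge\delta\one$, and $T\one\in\cY$. Hence the gap of \eqref{eq:old} is at most $1+\Gamma$. This trivial bound is approached as $M$ grows.

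\begin{proposition}\label{prop:old}
Let $\delta,\Delta>0$ and $M\ge T$. There is an instance with optimal value $T$ on which the relaxation of \eqref{eq:old} has value at most $\delta(1+\Delta/M)$. This remains so after adding all inequalities \eqref{eq:cuts} and all valid inequalities for $\cY$ that involve a single margin. The ratio of these two numbers is
\[
\frac{1+\Gamma}{1+\Delta/M}\ \ge\ \frac{(1+\Gamma)^2}{1+2\Gamma}\ >\ \max\Bigl\{1,\frac{1+\Gamma}2\Bigr\}.
\]
\end{proposition}

\begin{proof}
Take an integer $\kappa\ge1+M/\Delta$ and $P=\kappa$. Let $h_{ip}=\Delta$ if $i=p$ and $h_{ip}=0$ otherwise. We minimize a single variable $x\in[0,T]$, with $y_p(x)=x$ for all $p$. Since $\Phi(x\one)=(x-\Delta)^+$, the optimal value is $T$.

Set $t=\delta$, $\vr=\mathbf0$ and $x=\delta(1+\Delta/M)$. Set $z_i=1-\delta/M$ for $i\le\kappa$ and $z_i=0$ otherwise. This point satisfies \eqref{eq:old}. As $[N]_p=\{p\}$, the inequalities \eqref{eq:cuts} follow from \eqref{eq:oldrow} and $\vr=\mathbf0$. Finally, $x\ge\kappa\delta/(\kappa-1)$. A vector with $p$-th coordinate $x$ and all other coordinates large has $\Phi\ge(\kappa-1)x/\kappa\ge\delta$, so it lies in $\cY$. Thus no valid inequality in $y_p$ alone cuts off the point.
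\end{proof}

On this instance the constant $M$ prescribed in~\cite[Remark~1]{HKKL22} is at least $T$, so the proposition applies to it.

\subsection{The new formulation}

The point in the last proof discards almost $\kappa$ scenarios while keeping $t=\delta$. No integer solution can do this, because each discarded scenario contributes $t$ to the sum in \eqref{eq:budget}. If $\sigma$ scenarios are discarded and the others contribute $S$ in total, then
\begin{equation}\label{eq:bilinear}
(\kappa-\sigma)\,t\ \ge\ \kappa\delta+S .
\end{equation}
We introduce variables $s_i$ for the contributions of the retained scenarios. We then convexify \eqref{eq:bilinear} in the three quantities $(\sigma,t,S)$ by a standard convex combination formulation (cf.~\cite{Bal98}). Define
\[
\bar\sigma:=\frac{\kappa\Delta}{T},\qquad J:=\lceil\bar\sigma\rceil,\qquad
\sigma_j:=\min\{j,\bar\sigma\},\qquad t_j:=\frac{\kappa\delta}{\kappa-\sigma_j},\qquad j=0,\dots,J .
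\]
Note that $\bar\sigma<\kappa$, $t_0=\delta$ and $t_J=T$. The new formulation is
\begin{subequations}\label{eq:new}
\begin{align}
\min\quad&\vc^\top\vx\\
\text{s.t.}\quad&\vx\in\cX,\quad \vz\in\{0,1\}^N,\quad \vr\ge\vs\ge\mathbf0,\quad \lambda_*,\lambda_0,\dots,\lambda_J\ge0,\quad \text{\eqref{eq:budget}--\eqref{eq:floor}},\label{eq:newbasic}\\
&y_p(\vx)-t+s_i\ge h_{ip}(1-z_i),\qquad i\in[N]_p,\ p\in[P],\label{eq:newrow}\\
&\lambda_*+\sum_{j=0}^J\lambda_j=1,\quad \sum_{i\in[N]}z_i=\sum_{j=0}^J\sigma_j\lambda_j,\quad t=T\lambda_*+\sum_{j=0}^Jt_j\lambda_j,\quad \sum_{i\in[N]}s_i\le\kappa\Delta\lambda_* .\label{eq:hull}
\end{align}
\end{subequations}
Compared with \eqref{eq:old}, it has at most $N+k+3$ additional continuous variables and, apart from sign restrictions, $N+4$ additional constraints.

\begin{theorem}\label{thm:exact}
Suppose that $M\ge T$, or that $M\ge D_i(\vy(\vx))$ for all $i\in[N]$ and $\vx\in\cX$. Then \eqref{eq:new} is an exact reformulation of \eqref{eq:drccp}. Every solution of its continuous relaxation satisfies the continuous relaxation of \eqref{eq:old} with the same $M$.
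\end{theorem}

\begin{proof}
The last statement holds because \eqref{eq:newrow} and $\vr\ge\vs$ imply \eqref{eq:oldrow}.

Take a feasible solution of \eqref{eq:new}, and write $\vy=\vy(\vx)$ and $D_i=D_i(\vy)$. If $z_i=1$, then \eqref{eq:bigM} gives $D_i\ge0\ge t-r_i$. If $z_i=0$, then \eqref{eq:floor} and \eqref{eq:newrow} give $D_i\ge t-s_i\ge t-r_i$. Hence $\kappa\Phi(\vy)\ge\kappa t-\sum_ir_i\ge\kappa\delta$, and $\vy\in\cY$.

Conversely, let $\vx\in\cX$ with $\vy=\vy(\vx)\in\cY$. Following~\cite[Lemma~1 and Proposition~1]{HKKL22}, let $t^*$ be the $(k+1)$-th smallest of the $D_i$. Then
\[
\kappa t^*-\sum_i(t^*-D_i)^+=\kappa\Phi(\vy)\ge\kappa\delta ,
\]
and in particular $t^*>0$. For each $p$, at least $k+1$ scenarios have $h_{ip}\ge0$ and hence $D_i\le y_p^+$. Therefore $y_p\ge t^*$. Put
\[
t:=\min\{t^*,T\},\qquad r_i:=(t-D_i)^+,\qquad z_i:=\begin{cases}1,&D_i=0,\\0,&D_i>0,\end{cases}\qquad s_i:=(1-z_i)r_i .
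\]
The first inequality of \eqref{eq:budget} is clear if $t=t^*$. If $t=T<t^*$, then $D_i\ge t^*-\Delta$, so $r_i\le\Delta$. At most $k$ of the $r_i$ are nonzero, so $\kappa t-\sum_ir_i\ge\kappa T-\kappa\Delta=\kappa\delta$.

Constraint \eqref{eq:bigM} holds because $t-r_i=\min\{t,D_i\}$, and \eqref{eq:floor} holds because $t\le t^*$. Constraint \eqref{eq:newrow} reduces to \eqref{eq:floor} when $z_i=1$. When $z_i=0$, it follows from $y_p-h_{ip}\ge D_i\ge t-s_i$.

Let $\sigma:=\sum_iz_i$ and $S:=\sum_is_i$. Since $\sum_ir_i=\sigma t+S$, inequality \eqref{eq:bilinear} holds. Together with $0<t\le T$, it gives $\sigma\le\bar\sigma<\kappa$. Thus $\sigma\le k$, and for $j=\sigma$ we have $\sigma_j=\sigma$ and $t_j\le t\le T$. If $\Delta=0$, then $\sigma=S=0$ and $t=T$, and we take $\lambda_*=1$. Otherwise write $t=(1-\pi)t_j+\pi T$ with $\pi\in[0,1]$. By \eqref{eq:bilinear},
\[
S\le\pi\bigl((\kappa-\sigma)T-\kappa\delta\bigr)=\kappa\Delta\,\pi\,(1-\sigma/\bar\sigma).
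\]
Place weight $1-\pi$ on index $j$, a further weight $\pi\sigma/\bar\sigma$ on index $J$, and set $\lambda_*=\pi(1-\sigma/\bar\sigma)$. These weights satisfy \eqref{eq:hull}.
\end{proof}

\begin{remark}
The choice $M=T$ does not depend on $\cX$, which need not be bounded. The solution constructed above satisfies $y_p\ge h_{ip}(1-z_i)$ as well as \eqref{eq:newrow}. Hence the mixing inequalities can be added to \eqref{eq:new}, and so can the path inequalities with $\vs$ in place of $\vr$. The resulting relaxation is contained in that of \eqref{eq:old} with all of \eqref{eq:cuts}. None of these inequalities is needed below.
\end{remark}

\section{Strength of the continuous relaxation}\label{sec:gap}

Let $\cR$ be the set of vectors $\vy$ for which the constraints of \eqref{eq:new} can be satisfied with $\vy$ in place of $\vy(\vx)$ and with $\vz\in[0,1]^N$. The relaxation of \eqref{eq:new} minimizes $\vc^\top\vx$ over $\{\vx\in\cX:\vy(\vx)\in\cR\}$. For $M\ge T$, the proof of Theorem~\ref{thm:exact} shows that $\cY\subseteq\cR$. Write $\alpha=\alpha(\Gamma)$ and
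\[
\nu^*:=\bigl((\sqrt\Delta-\sqrt\delta)^+\bigr)^2 .
\]

\begin{theorem}\label{thm:gap}
For every $M$, every $\vy\in\cR$ satisfies
\[
\textup{(i)}\ \ \alpha\vy\in\cY,\qquad\qquad
\textup{(ii)}\ \ \vy+\nu^*\one\in\cY,\qquad\qquad
\textup{(iii)}\ \ \Phi(\vy)\ge\delta-\nu^* .
\]
In particular, $\cR=\cY$ when $M\ge T$ and $\theta\ge\epsilon\Delta$.
\end{theorem}

\begin{proof}
Assume $\delta=1$, so that $\Delta=\Gamma$. Fix $\vy\in\cR$ and values of the other variables that certify this. Let
\[
\eta:=1-\frac1\kappa\sum_iz_i,\qquad \rho:=\frac1\kappa\sum_is_i .
\]
Since $1-\sigma_j/\kappa=1/t_j$, the constraints \eqref{eq:hull} state that
\begin{equation}\label{eq:mix}
(\eta,t)=\lambda_*\,(1,1+\Gamma)+\sum_{j=0}^J\lambda_j\,(1/t_j,t_j),\qquad 0\le\rho\le\Gamma\lambda_* .
\end{equation}
Each $t_j$ is at least $1$, and so is $t$. By \eqref{eq:floor} and \eqref{eq:newrow},
\begin{equation}\label{eq:rows}
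y_p\ge t,\qquad y_p-h_{ip}\ge t-s_i-h_{ip}^+z_i\qquad\text{for all } i\in[N],\ p\in[P].
\end{equation}

\emph{Parts (ii) and (iii).} For $\nu\ge0$, \eqref{eq:rows} gives $D_i(\vy+\nu\one)\ge\nu+t-s_i-\Gamma z_i$. Averaging with the weights $\omega_i\le1$ and using \eqref{eq:mix},
\[
\Phi(\vy+\nu\one)\ \ge\ \nu+t-\rho-\Gamma(1-\eta)\ \ge\ \nu+\lambda_*+\sum_j\lambda_j\Bigl(t_j+\frac\Gamma{t_j}-\Gamma\Bigr).
\]
If $\Gamma\le1$, then $t_j+\Gamma/t_j-\Gamma=1+(t_j-1)(1-\Gamma/t_j)\ge1$. If $\Gamma>1$, then $t_j+\Gamma/t_j-\Gamma\ge2\sqrt\Gamma-\Gamma=1-\nu^*$. In both cases $\Phi(\vy+\nu\one)\ge1+\nu-\nu^*$. This proves (ii) and (iii), and also (i) for $\Gamma\le1$.

\emph{Part (i) for $\Gamma>1$.} Let $g:=\sqrt\Gamma$. By \eqref{eq:alpha}, we have $1<\alpha\le(1+g)/2\le g$ and
\begin{equation}\label{eq:quad}
\alpha(\alpha-1)=\frac{(\Gamma-1)^2}{4\Gamma}.
\end{equation}
Define $\psi(u):=1-1/\alpha+u/\Gamma$ and
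\[
\tau:=\min\{t,g\}\in[1,g],\qquad
\mu:=\frac1\Gamma\Bigl(\tau+\frac{1+\Gamma}\tau-2\Bigr)>0,\qquad
C:=\frac{\alpha\tau}{\psi(\tau)} .
\]

\emph{Step 1: an inequality for the aggregate variables.} The linear function $(\eta,t)\mapsto\tau\eta+t/\tau$ is at least $2$ at each point $(1/t_j,t_j)$. It equals $2+\mu\Gamma$ at $(1,1+\Gamma)$. Hence \eqref{eq:mix} gives $\tau\eta+t/\tau\ge2+\mu\rho$. Divide by $\tau$ and use $(t-\tau)(1/\Gamma-1/\tau^2)=0$ to obtain
\begin{equation}\label{eq:step1}
\eta+\frac t\Gamma\ \ge\ \frac1\tau+\frac\tau\Gamma+\frac\mu\tau\,\rho .
\end{equation}

\emph{Step 2: an inequality for each scenario.} We claim that
\begin{equation}\label{eq:step2}
D_i(\alpha\vy)\ \ge\ C\bigl(\psi(t)-z_i\bigr)-s_i,\qquad i\in[N].
\end{equation}
Fix $i$ and $p$, and write $h=h_{ip}$. Since $\psi(u)/u$ is decreasing and $\tau\le t$, we have $C\psi(t)\le\alpha t$. If $h\le C$, then \eqref{eq:rows} gives
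\[
\alpha y_p-h=(\alpha-1)y_p+(y_p-h)\ge\alpha t-s_i-Cz_i\ge C\bigl(\psi(t)-z_i\bigr)-s_i .
\]
If $h>C$, then $0<C/(\alpha h)<1$. Using \eqref{eq:rows} and $h\le\Gamma$,
\[
(\alpha y_p-h)^+\ge\frac C{\alpha h}(\alpha y_p-h)\ge C\Bigl(\frac th+1-\frac1\alpha-z_i\Bigr)-\frac Ch\,s_i\ge C\bigl(\psi(t)-z_i\bigr)-s_i .
\]
This proves \eqref{eq:step2}. Averaging it with the weights $\omega_i$ and applying \eqref{eq:step1} yields
\begin{equation}\label{eq:combined}
\Phi(\alpha\vy)\ \ge\ C\Bigl(\eta+\frac t\Gamma-\frac1\alpha\Bigr)-\rho
\ \ge\ \frac{\alpha+\alpha\tau^2/\Gamma-\tau}{\psi(\tau)}+\Bigl(\frac{\alpha\mu}{\psi(\tau)}-1\Bigr)\rho .
\end{equation}

\emph{Step 3: the first term in \eqref{eq:combined} is at least $1$.} By \eqref{eq:quad}, $\alpha^2-\alpha+1=(\Gamma+1)^2/(4\Gamma)$. Therefore
\[
\alpha+\frac{\alpha\tau^2}\Gamma-\tau-\psi(\tau)=\frac\alpha\Gamma\Bigl(\tau-\frac{\Gamma+1}{2\alpha}\Bigr)^2\ge0 .
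\]

\emph{Step 4: the coefficient of $\rho$ in \eqref{eq:combined} is nonnegative.} We have
\[
\Gamma\bigl(\alpha\mu-\psi(\tau)\bigr)=(\alpha-1)\tau+\frac{\alpha(1+\Gamma)}\tau-2\alpha-\frac{\Gamma(\alpha-1)}\alpha .
\]
The right-hand side is decreasing in $\tau$ on $[1,g]$. Its value at $\tau=g$ is
\begin{equation}\label{eq:atg}
\frac{(g-1)^2}g+(\alpha-1)\Bigl(2g+\frac1g-2-\frac{g^2}\alpha\Bigr).
\end{equation}
The number $\alpha_0:=g^2/(2g-1)\ge1$ satisfies
\[
\alpha_0(\alpha_0-1)=\frac{g^2(g-1)^2}{(2g-1)^2}\le\frac{(g^2-1)^2}{4g^2},
\]
because $2g^2\le(2g-1)(g+1)$. By \eqref{eq:quad}, $\alpha\ge\alpha_0$, that is, $g^2/\alpha\le2g-1$. Thus \eqref{eq:atg} is at least
\[
\frac{(g-1)^2}g-(\alpha-1)\frac{g-1}g=\frac{(g-1)(g-\alpha)}g\ge0 .
\]
Steps 3 and 4 give $\Phi(\alpha\vy)\ge1$, as required.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $M\ge T$, let $\hat\vx$ be optimal for the relaxation of \eqref{eq:new}, and let $\OPT(\theta)$ be the optimal value of \eqref{eq:drccp}.
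\begin{enumerate}
\item[(a)] If $\theta\ge\epsilon\Delta$, then $\hat\vx$ is optimal for \eqref{eq:drccp}.
\item[(b)] If $\epsilon\Delta/4<\theta<\epsilon\Delta$, then $\hat\vx$ is feasible for the radius $\theta':=2\sqrt{\theta\epsilon\Delta}-\epsilon\Delta$. Hence $\OPT(\theta')\le\vc^\top\hat\vx\le\OPT(\theta)$.
\item[(c)] If $\alpha\cX\subseteq\cX$ and $\vy(\mathbf0)\le\mathbf0$, as in every covering instance, then $\alpha\hat\vx$ is feasible for \eqref{eq:drccp}. Hence $\vc^\top\hat\vx\le\OPT(\theta)\le\alpha\,\vc^\top\hat\vx$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:exact} gives $\vc^\top\hat\vx\le\OPT(\theta)$. Parts (a) and (b) follow from Theorem~\ref{thm:gap}(iii) and \eqref{eq:Y}, since $\Phi$ does not depend on $\theta$ and $\theta'=\epsilon(\delta-\nu^*)$. For (c), note that $\vy(\alpha\hat\vx)=\alpha\vy(\hat\vx)-(\alpha-1)\vy(\mathbf0)\ge\alpha\vy(\hat\vx)$, and apply Theorem~\ref{thm:gap}(i).
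\end{proof}

\begin{remark}
The CVaR approximation drops the positive part in the definition of $D_i$. It is exact when no sample is violated~\cite{CKW23}, so tractability for $\Gamma\le1$ can also be deduced from that result. For large $\Gamma$ its ratio is linear. To see this, take $P=1$, an even integer $\kappa$, and $\kappa/2$ scenarios with $h_{i1}=\Delta$, the others being zero. Then $y=2\delta$ is feasible, while the CVaR approximation requires $y\ge\delta+\Delta/2$. The ratio is at least $(2+\Gamma)/4$.
\end{remark}

\section{Matching lower bounds}\label{sec:lower}

Throughout this section $\epsilon\in(0,1)$ and $\Gamma>1$ are fixed, and $\delta=1$. We show that none of the three statements of Theorem~\ref{thm:gap} can be improved. By an \emph{improved guarantee} we mean one of the following conditions on $\vy$:
\begin{enumerate}
\item[(G1)] $\beta\vy\in\cY$, for a fixed $\beta$ with $1\le\beta<\alpha$;
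\item[(G2)] $\vy+\nu\one\in\cY$, for a fixed $\nu$ with $0\le\nu<\nu^*$;
\item[(G3)] $\Phi(\vy)\ge\varphi$, for a fixed $\varphi>(1-\nu^*)^+$.
\end{enumerate}

\subsection{A family of instances}

Call a triple $(t,w,m)$ \emph{admissible} if $t>0$, $w,m\in(0,1)$ and
\[
t\bigl(m+(1-m)w\bigr)\ge1 .
\]
Given such a triple and a positive integer $n$, we consider instances with $N=\lceil n/((1-m)\epsilon)\rceil$ scenarios, of which $n$ are called \emph{heavy}. Then $n/\kappa\le1-m$, and $n/\kappa\to1-m$ as $n\to\infty$. There is a row $0$ with $h_{i0}=0$ for all $i$. Every other row $p$ is \emph{owned} by one heavy scenario $i$, meaning that $h_{ip}=\Gamma$ and $h_{i'p}=0$ for $i'\ne i$. Every heavy scenario owns at least one row. Since $k\ge1$, all quantiles are zero and $\Delta=\Gamma$.

For $\gamma>0$, call $\vy$ \emph{$\gamma$-deficient} if $y_0\le t$ and at least $(1-m-\gamma)\kappa$ scenarios own a row with $y_p\le t+(w+\gamma)\Gamma$.

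\begin{lemma}\label{lem:family}
\textup{(a)} Suppose that $\vy\ge t\one$, and that at least $wn$ heavy scenarios have $y_p\ge t+\Gamma$ in every row they own. Then $\vy\in\cY$.

\textup{(b)} For each improved guarantee there are a rational admissible triple and a $\gamma>0$ such that no $\gamma$-deficient vector satisfies the guarantee.
\end{lemma}

\begin{proof}
(a) At most $(1-w)n\le(1-w)(1-m)\kappa$ scenarios have $D_i(\vy)<t$. Hence $\Phi(\vy)\ge t\bigl(1-(1-w)(1-m)\bigr)\ge1$.

(b) Let $\vy$ be $\gamma$-deficient with $\gamma<1-m$, and let $\beta\ge1$ and $\nu\ge0$. Row $0$ gives $D_i(\beta\vy+\nu\one)\le\beta t+\nu$ for all $i$. Place weight $(1-m-\gamma)\kappa$ on the scenarios in the definition of deficiency, and place the remaining weight anywhere. This gives
\begin{equation}\label{eq:deficient}
\Phi(\beta\vy+\nu\one)\le(m+\gamma)(\beta t+\nu)+(1-m-\gamma)\bigl(\beta(t+(w+\gamma)\Gamma)+\nu-\Gamma\bigr)^+ .
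\end{equation}
The right-hand side is continuous in $(t,w,m,\gamma)$, and admissibility is preserved when $t$, $w$ and $m$ increase slightly. It therefore suffices to find a real admissible triple for which the bound at $\gamma=0$ contradicts the guarantee. With $g=\sqrt\Gamma$, we use the following triples.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llllll}
\toprule
Guarantee & $t$ & $w$ & $m$ & Relation & Bound at $\gamma=0$\\
\midrule
(G1) & $\frac{\Gamma+1}{2\alpha}$ & $\frac{\Gamma-1}{2\alpha\Gamma}$ & $\frac2{\Gamma+1}$ & $\alpha(t+w\Gamma)=\Gamma$ & $\beta/\alpha<1$\\
(G2) & $g$ & $\frac{g-1}\Gamma$ & $\frac1{\Gamma-g+1}$ & $t+w\Gamma+\nu^*=\Gamma$ & $\frac{g+\nu}{g+\nu^*}<1$\\
(G3), $\Gamma<4$ & $g$ & $1-\frac1g$ & $2-g$ & $t+w\Gamma=\Gamma$ & $1-\nu^*<\varphi$\\
(G3), $\Gamma\ge4$ & $2$ & $\frac12$ & small & $t+w\Gamma\le\Gamma$ & $2m<\varphi$\\
\bottomrule
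\end{tabular}
\end{center}
In each line the stated relation makes the positive part in \eqref{eq:deficient} vanish. In the first line,
\[
t\bigl(m+(1-m)w\bigr)=\frac1\alpha+\frac{(\Gamma-1)^2}{4\alpha^2\Gamma}=1
\]
by \eqref{eq:quad}. Direct substitution gives the value $1$ in the next two lines and $1+m$ in the last. So all four triples are admissible.
\end{proof}

\subsection{Convex relaxations}

\begin{theorem}\label{thm:hull}
For every $\epsilon\in(0,1)$, every $\Gamma>1$ and every improved guarantee, there is an instance with these parameters in which some $\bar\vy\in\conv(\cY)$ violates the guarantee. In particular, the worst-case gaps of $\cR$ (with $M\ge T$) and of $\conv(\cY)$ both equal $\alpha(\Gamma)$.
\end{theorem}

\begin{proof}
Take the triple and the number $\gamma$ from Lemma~\ref{lem:family}(b). Choose $n$ so that $wn$ is an integer and $n/\kappa\ge1-m-\gamma$. Let the heavy scenarios be $1,\dots,n$, and let scenario $i$ own the single row $i$.

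For $I\subseteq[n]$ with $|I|=wn$, let $\vy^I$ equal $t+\Gamma$ on the rows in $I$ and $t$ on all other rows, including row $0$. By Lemma~\ref{lem:family}(a), $\vy^I\in\cY$. The average $\bar\vy$ of these vectors has $\bar y_0=t$ and $\bar y_p=t+w\Gamma$ for $p\in[n]$. It is $\gamma$-deficient, so it violates the guarantee. The last statement follows from $\conv(\cY)\subseteq\cR$ and Theorem~\ref{thm:gap}.
\end{proof}

The bound is visible in objective values as well. Consider the covering instance that minimizes $x\ge0$ with $\vy(x)=x\bar\vy$, where $\bar\vy$ violates (G1). Replacing $\cY$ by any convex superset gives a value of at most $1$, while the optimal value exceeds $\beta$.

\subsection{Polynomial-time algorithms}

Theorem~\ref{thm:hull} leaves open whether one can do better by exploiting $\cX$, the map $\vy(\cdot)$ or the objective, as variable fixing does. We now exclude this for all polynomial-time methods.

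A \emph{Label Cover} instance consists of a bipartite graph $(U,V,E)$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_{uv}:\Sigma_U\to\Sigma_V$ for each edge $uv$. All vertices on the same side have the same degree. A labeling $\Lambda$ satisfies the edge $uv$ if $\pi_{uv}(\Lambda(u))=\Lambda(v)$. We use the following consequence of the PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{Raz98}; see~\cite{Fei98} for the regularity.

\begin{quote}
For every $\gamma_0>0$ there are fixed alphabets for which it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\gamma_0$ fraction of the edges.
\end{quote}

The reduction adapts two known devices. Labels are tested against random subsets of the alphabet, as in the long code~\cite{BGS98}. Vertices are grouped into tuples so that a solution cannot concentrate on a small part of the graph, as in fortification~\cite{Mos14}.

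\begin{proposition}\label{prop:reduction}
Let $\epsilon$, $\Gamma$ and the admissible triple $(t,w,m)$ be rational, and let $\gamma\in(0,1)$. For covering instances in the family above, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(Y)] some $\vx\ge\mathbf0$ with $\vc^\top\vx\le1$ has $\vy(\vx)\in\cY$;
\item[(N)] $\vy(\vx)$ is $3\gamma$-deficient for every $\vx\ge\mathbf0$ with $\vc^\top\vx\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a Label Cover instance with $\gamma_0=\gamma^4/2$, and let $\ell:=\lceil8/\gamma^3\rceil$. Fix an integer $Q$ such that $wQ$ is an integer. For $f:\Sigma_V\to[Q]$, let $F_f:=\{b\in\Sigma_V:f(b)\le wQ\}$. When $f$ is uniformly random, $F_f$ contains each label independently with probability $w$.

\emph{Construction.} The heavy scenarios are the pairs $(v,f)$ with $v\in V$, so $n=|V|Q^{|\Sigma_V|}$. We take the constant $Q$ large enough that $n/\kappa\ge1-m-\gamma$. There is a variable $x_{\vu,\vchi}\ge0$ for each $\vu\in U^\ell$ and $\vchi\in\Sigma_U^\ell$. The objective and row $0$ are
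\[
\vc^\top\vx=|U|^{-\ell}\sum_{\vu,\vchi}x_{\vu,\vchi},\qquad y_0(\vx)=t\,\vc^\top\vx .
\]
For each $j\in[\ell]$ and each $\vu\in U^\ell$ with $u_jv\in E$, the scenario $(v,f)$ owns a row
\[
y_{v,f,j,\vu}(\vx)=t\,\vc^\top\vx+\Gamma\sum_{\vchi:\ \pi_{u_jv}(\chi_j)\in F_f}x_{\vu,\vchi}.
\]
All coefficients are nonnegative. The instance has polynomial size because $\ell$, $Q$ and the alphabets are fixed.

\emph{Completeness.} Suppose that $\Lambda$ satisfies all edges. Set $x_{\vu,\vchi}=1$ if $\vchi=(\Lambda(u_1),\dots,\Lambda(u_\ell))$, and $x_{\vu,\vchi}=0$ otherwise. Then $\vc^\top\vx=1$ and $\vy(\vx)\ge t\one$. All rows owned by $(v,f)$ equal $t+\Gamma$ when $\Lambda(v)\in F_f$, and this holds for exactly $wn$ heavy scenarios. Lemma~\ref{lem:family}(a) gives (Y).

\emph{Soundness.} Suppose that no labeling satisfies more than a $\gamma_0$ fraction of the edges. Let $\vx\ge\mathbf0$ with $\vc^\top\vx\le1$, so that $y_0(\vx)\le t$. Define
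\[
\cL:=\Bigl\{\vu\in U^\ell:\ \sum_{\vchi}x_{\vu,\vchi}\le1+\gamma\Bigr\}.
\]
For uniformly random $\vu$, Markov's inequality gives $\Pr[\cL]\ge\gamma/(1+\gamma)\ge\gamma/2$. For $\vu\in\cL$, choose a probability distribution $\mu_{\vu}$ on $\Sigma_U^\ell$ with $x_{\vu,\vchi}\le(1+\gamma)\mu_{\vu}(\vchi)$ for all $\vchi$. For $\vu\notin\cL$, choose $\mu_{\vu}$ arbitrarily.

The coordinates of $\vu$ are independent. So the functions $\Pr[\cL\mid u_j]-\Pr[\cL]$, $j\in[\ell]$, are the projections of the centered indicator of $\cL$ onto mutually orthogonal subspaces. Their variances therefore sum to at most $1/4$. Fix a $j$ for which the variance is at most $1/(4\ell)$.

Draw $\vu$ uniformly. Given $\vu$, independently draw a uniform neighbor $v$ of $u_j$ and a tuple $\vchi\sim\mu_{\vu}$. Set $b:=\pi_{u_jv}(\chi_j)$. By regularity, $u_jv$ is a uniform edge and $v$ is a uniform vertex of $V$. The function
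\[
\phi(v):=\Pr[\cL\mid v]=\bbE\bigl[\Pr[\cL\mid u_j]\bigm| v\bigr]
\]
has mean at least $\gamma/2$ and variance at most $1/(4\ell)$. Call $v$ \emph{good} if $\phi(v)\ge\gamma/4$. By Chebyshev's inequality,
\begin{equation}\label{eq:bad}
\Pr[v\text{ is not good}]\le\frac4{\ell\gamma^2}\le\frac\gamma2 .
\end{equation}
For good $v$, let $\mu_v$ be the distribution of $b$ conditional on $v$ and on $\vu\in\cL$, and let $\hat\mu_v$ be its largest point mass. For the other vertices put $\hat\mu_v:=0$.

Label each good $v$ by a most likely value of $\mu_v$, and label the rest of $V$ arbitrarily. Label each $u\in U$ at random, using the distribution of $\chi_j$ conditional on $u_j=u$. Given $u_j$, the variables $\chi_j$ and $v$ are independent. Hence the expected fraction of satisfied edges equals the probability that $b$ is the label of $v$. This probability is at least $\bbE[\phi(v)\hat\mu_v]\ge\frac\gamma4\bbE[\hat\mu_v]$. It follows that
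\begin{equation}\label{eq:flat}
\bbE[\hat\mu_v]\le\frac{4\gamma_0}\gamma=2\gamma^3 .
\end{equation}

For good $v$ and uniformly random $f$, the quantity $\mu_v(F_f)$ has mean $w$ and variance $w(1-w)\sum_b\mu_v(b)^2\le\hat\mu_v/4$. It therefore exceeds $w+\gamma$ with probability at most $\hat\mu_v/(4\gamma^2)$. By \eqref{eq:bad} and \eqref{eq:flat}, at least $(1-\gamma)n$ heavy scenarios $(v,f)$ have $v$ good and $\mu_v(F_f)\le w+\gamma$.

Fix such a scenario. The number $\mu_v(F_f)$ is an average of $\mu_{\vu}\{\vchi:\pi_{u_jv}(\chi_j)\in F_f\}$ over the tuples $\vu\in\cL$ with $u_jv\in E$. For one of these tuples the value is at most $w+\gamma$, and then
\[
y_{v,f,j,\vu}(\vx)\le t+(1+\gamma)(w+\gamma)\Gamma\le t+(w+3\gamma)\Gamma .
\]
Since $(1-\gamma)n\ge(1-m-3\gamma)\kappa$, the vector $\vy(\vx)$ is $3\gamma$-deficient. This is (N).
\end{proof}

\begin{theorem}\label{thm:hard}
Fix rational $\epsilon\in(0,1)$ and $\Gamma>1$, and consider covering instances with these parameters.
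\begin{enumerate}
\item[(a)] For every $\beta<\alpha(\Gamma)$, it is NP-hard to approximate \eqref{eq:drccp} within the factor $\beta$.
\item[(b)] For every improved guarantee, it is NP-hard to find $\vx\ge\mathbf0$ such that $\vc^\top\vx\le\OPT(\theta)$ and $\vy(\vx)$ satisfies the guarantee.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reduction} with the triple from Lemma~\ref{lem:family}(b) and with one third of the $\gamma$ given there. In case (Y), $\OPT(\theta)\le1$. In case (N), every $\vx\ge\mathbf0$ for which $\vy(\vx)$ satisfies the guarantee has $\vc^\top\vx>1$. A vector as in (b) thus distinguishes the two cases.

For (a), we may assume that $\beta\ge1$ is rational, and we use (G1). If $\vx$ is feasible, then $\vy(\vx/\beta)$ satisfies (G1) because $\vy(\cdot)$ is linear. In case (N), every feasible $\vx$ therefore has $\vc^\top\vx>\beta$. So it is NP-hard to distinguish $\OPT(\theta)\le1$ from $\OPT(\theta)>\beta$.
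\end{proof}

\section{Conclusion}\label{sec:conclusion}

We strengthened the exact formulation of~\cite{HKKL22} by convexifying the relation between the threshold $t$, the number of violated scenarios and the contribution of the remaining ones. The size of the formulation grows only by $O(N)$, and the worst-case gap falls from order $\Gamma$ to exactly $\alpha(\Gamma)$. Neither the convex hull nor, unless $\mathrm P=\mathrm{NP}$, any polynomial-time algorithm does better in the worst case. In particular, covering problems are solvable by linear programming when $\theta\ge\epsilon\Delta$, and they admit no polynomial-time approximation scheme at any fixed ratio $\theta/(\epsilon\Delta)<1$ unless $\mathrm P=\mathrm{NP}$.

These are worst-case statements. On a given instance $\cR$ may be larger than $\conv(\cY)$, so cutting planes and variable fixing can still help. We have not run computational experiments, and the effect of \eqref{eq:new} on solution times remains to be measured.

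\end{document}
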